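\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\newtheorem*{Not}{Notations}
\allowdisplaybreaks

\begin{document}
\title[Threshold, blow-up and uniqueness for the Brezis--Nirenberg problem]
{Sharp threshold, blow-up and uniqueness for the Brezis--Nirenberg problem with a subcritical perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of $-\Delta u=u^{2^*-1}+\e u^{q-1}$ with zero boundary values in an arbitrary smooth bounded domain $\Omega\subset\R^N$, for all $N\ge3$ and $q\in(2,2^*)$. As $\e$ decreases to the threshold $\e_*$ for the existence of least energy solutions, these solutions blow up if and only if $q\ge\frac4{N-2}$. They then concentrate at a global minimum of the Robin function $R$, and we find the blow-up rate and the energy gap with exact constants. In the borderline case $N=3$, $q=4$, a least energy solution exists if and only if $\e>\frac{32}{\sqrt3}\min R$, and the rate contains a logarithm. In a ball we prove that the positive solution is unique and nondegenerate for every $\e>\e_*$, in every dimension, in the optimal range $q\ge\frac4{N-2}$. For $N=3$, $q=4$ there is no positive solution in the ball when $\e\le\e_*$. This confirms the picture that Brezis and Nirenberg suggested for this exponent in 1983.
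\end{abstract}
\maketitle

\section{Introduction and main results}

This paper deals with the Brezis--Nirenberg problem
\begin{equation}\label{P}\tag{$P_\e$}
\begin{cases}
-\Delta u=u^{p-1}+\e u^{q-1},\quad u>0,&\text{in }\Omega,\\
u=0,&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$ is a smooth bounded domain, $N\ge3$, $p=2^*=\frac{2N}{N-2}$, $2<q<p$ and $\e>0$. For $\e\ge0$ put
\[
I_\e(u)=\int_\Omega\Big(\frac12|\nabla u|^2-\frac1p|u|^p-\frac\e q|u|^q\Big),\qquad
S_\e=\inf_{u\in H^1_0(\Omega)\setminus\{0\}}\ \max_{t>0}I_\e(tu).
\]
Thus $S_0=\frac1NS^{N/2}$, where $S$ is the Sobolev constant. A \emph{least energy solution} is a solution with $I_\e(u)=S_\e$. Brezis and Nirenberg \cite{BN} showed that one exists when $\e$ exceeds
\[
\e_*:=\inf\{\e>0:S_\e<S_0\},
\]
and that $\e_*=0$ if $q>\frac4{N-2}=p-2$. In the remaining range $N=3$, $2<q\le4$, they obtained existence for large $\e$.

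To describe the known results we need the bubbles
\[
U(x)=\Big(1+\frac{|x|^2}{N(N-2)}\Big)^{-\frac{N-2}2},\qquad
U_{\delta,a}(x)=\delta^{-\frac{N-2}2}U\Big(\frac{x-a}\delta\Big),
\]
which solve $-\Delta U=U^{p-1}$ in $\R^N$. We write the Dirichlet Green function of $\Omega$ as
\[
G(x,y)=\frac1{(N-2)\omega_N|x-y|^{N-2}}-H(x,y),\qquad \omega_N=|\mathbb S^{N-1}|.
\]
The Robin function is $R(x)=H(x,x)$, and $R_\Omega:=\min_\Omega R>0$.

The linear perturbation $q=2$ is well understood. For $N\ge4$, Han \cite{Han} and Rey \cite{Rey89} found the blow-up rate conjectured by Brezis and Peletier \cite{BP}, and the blow-up point of least energy solutions minimizes $R$ \cite{Tak,FKK}. For $N=3$, Druet \cite{Dr} characterized the threshold and proved that no minimizer exists there.

For $q>2$, Molle and Pistoia \cite{MP} constructed concentrating solutions. The work closest to ours is that of Gao and Ma \cite[Theorem 1.1]{GM}. For star-shaped $\Omega$ and $q>\frac4{N-2}$, they proved that least energy solutions blow up at a critical point of $R$, and they found the profile, the rate and the order of $S_0-S_\e$. They left open whether the point minimizes $R$, and what happens when $N=3$ and $2<q\le4$. The later studies of multi-bubble solutions \cite{GM2,YZ} do not cover solutions in this range either.

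Our first result treats the missing range.

\begin{Thm}\label{T1}
Let $\Omega\subset\R^3$ be a smooth bounded domain.
\begin{enumerate}
\item If $q=4$, then $\e_*=\frac{32}{\sqrt3}R_\Omega$, and a least energy solution exists if and only if $\e>\e_*$.
\item If $2<q<4$, then $\e_*>0$, and a least energy solution exists if and only if $\e\ge\e_*$. As $\e\searrow\e_*$, least energy solutions stay bounded in $L^\infty(\Omega)$. Along subsequences they converge in $H^1_0(\Omega)$ to least energy solutions of $(P_{\e_*})$.
\end{enumerate}
\end{Thm}

In all cases other than (2) there is blow-up. For $q\ge\frac4{N-2}$ define the finite constants
\[
K=\int_{\R^N}U^{p-1}=(N-2)\omega_N\big(N(N-2)\big)^{\frac{N-2}2},\qquad
L=\int_{\R^N}U^q,\qquad \alpha_{N,q}=\frac{qK^2}{(p-q)L}.
\]

\begin{Thm}\label{T2}
Let $N\ge3$, $q\in(2,p)$, $q\ge\frac4{N-2}$, and let $\Omega$ be any smooth bounded domain. Let $u_\e$ be a least energy solution with maximum point $x_\e$, and write $M_\e=u_\e(x_\e)=\mu_\e^{-(N-2)/2}$. The following hold as $\e\searrow\e_*$.
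\begin{enumerate}
\item $M_\e\to\infty$, $u_\e\le CU_{\mu_\e,x_\e}$, and $M_\e^{-1}u_\e(x_\e+\mu_\e\,\cdot)\to U$ in $\mathcal D^{1,2}(\R^N)\cap C^2_{loc}(\R^N)$.
\item $R(x_\e)\to R_\Omega$, and $|\nabla R(x_\e)|=O(\mu_\e^\nu)$ with $\nu=\min\{1,(N-2)q-N\}>0$.
\item Along any sequence with $x_\e\to x_0$, the measures $|\nabla u_\e|^2dx$ tend to the point mass $S^{N/2}$ at $x_0$, and $M_\e u_\e\to KG(\cdot,x_0)$ in $C^{1,\beta}_{loc}(\overline\Omega\setminus\{x_0\})$ for all $\beta\in(0,1)$.
\item If $q>\frac4{N-2}$, then
\[
\e M_\e^{q+2-p}\to\alpha_{N,q}R_\Omega,\qquad
S_0-S_\e=(1+o(1))\,\frac{q+2-p}{2(p-q)}\,K^2R_\Omega\Big(\frac{\e}{\alpha_{N,q}R_\Omega}\Big)^{\frac2{q+2-p}}.
\]
\item If $N=3$ and $q=4$, then
\[
\frac{(\e-\e_*)M_\e^2}{|\log(\e-\e_*)|}\to12\e_*^2,\qquad
S_0-S_\e=(1+o(1))\,\frac{\sqrt3\,\pi^2}{32\,\e_*^2}\,\frac{(\e-\e_*)^2}{|\log(\e-\e_*)|}.
\]
\end{enumerate}
\end{Thm}

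\begin{Rem}
Theorem \ref{T2} improves \cite[Theorem 1.1]{GM} in four ways. It needs no geometric hypothesis, it identifies the blow-up point as a global minimum, it gives the constant in the energy gap, and it includes the endpoint $q=\frac4{N-2}$. By Theorem \ref{T1}(2), its range of exponents cannot be enlarged.
\end{Rem}

We turn to uniqueness. In a ball one can ask for all positive solutions and all $\e$, a question that goes back to \cite{BN}. Erbe and Tang \cite{ET} proved uniqueness for $N\ge6$, with partial results for $N=3,4,5$. In these low dimensions Chen and Zou \cite{CZ} proved uniqueness of the least energy solution for almost every admissible $\e$. The general low-dimensional problem is recorded as open in \cite{GM2}. For $N=3$ and $2<q<4$, Atkinson and Peletier \cite{AP} showed that there are at least two solutions when $\e$ is large. For $N=3$ and $q=4$, the computations reported in \cite{BN} suggest one solution above some value of $\e$ and none at or below it.

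\begin{Thm}\label{T3}
Let $N\ge3$, $q\in(2,p)$, $q\ge\frac4{N-2}$, and let $\Omega$ be the unit ball. Then \eqref{P} has exactly one solution if $\e>\e_*$ and none if $0<\e\le\e_*$. The solution is nondegenerate and has Morse index one. In particular, for $N=3$ and $q=4$, a solution exists if and only if $\e>\frac8{\sqrt3\,\pi}$.
\end{Thm}

\begin{Rem}
\begin{enumerate}
\item Theorem \ref{T3} covers every $q\in(2,2^*)$ when $N\ge4$. By \cite{AP}, its range is optimal when $N=3$.
\item For $N=3$ and $2<q<4$ we obtain no formula for $\e_*$. Nor do we prove the further prediction of \cite{BN} that the ball then carries at most two solutions.
\item Lemma \ref{index} adapts Druet's second variation argument \cite{Dr}, with test functions balanced as in Hersch \cite{He}. The new point is that it works exactly when $q\ge p-2$. The two-sided energy comparison follows the scheme used for $q=2$ in \cite{Tak,FKK}.
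\item For $p-q\le1$, our proof of Theorem \ref{T3} is a linearized form of the argument of \cite{ET}. For $1<p-q\le2$ we combine a Poho\v zaev identity with a monotone quotient, as Kwong and Li \cite{KL} did for linear perturbations. The new ingredients are the concavity in Lemma \ref{concave} and the sharp moment bounds in Lemma \ref{moment}.
\end{enumerate}
\end{Rem}

Section \ref{S2} contains the proofs of Theorems \ref{T1} and \ref{T2}. Section \ref{S3} reduces Theorem \ref{T3} to a nondegeneracy statement, which is proved in Section \ref{S4}. The standard results that we use are collected in the Appendix.

\begin{Not}
We put
\[
n=N-2,\qquad d=p-q,\qquad \sigma=\frac{nd}2=N-\frac{nq}2,\qquad f(t)=t^{p-1}+\e t^{q-1},\qquad F(t)=\int_0^tf.
\]
The condition $q\ge\frac4{N-2}$ means $d\le2$. Together with $q>2$ it implies $nq>N$. We write $\|u\|=\|\nabla u\|_{L^2}$, $p'=\frac p{p-1}$ and $r_a=\operatorname{dist}(a,\partial\Omega)$. Functions in $H^1_0(\Omega)$ are extended by zero. The projection $PU_{\delta,a}\in H^1_0(\Omega)$ is defined by $\Delta PU_{\delta,a}=\Delta U_{\delta,a}$ in $\Omega$.
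\end{Not}

\section{Asymptotic behavior}\label{S2}

\subsection{Asymptotic behavior of \texorpdfstring{$u_\e$}{the solutions}}

A least energy solution minimizes $I_\e$ on the Nehari manifold, which has codimension one, and satisfies $I_\e''(u)[u,u]<0$. So it has Morse index one.

\begin{Lem}\label{index}
Let $q\ge p-2$ and $\e\ge0$. Every solution $u$ of \eqref{P} of Morse index one satisfies $I_\e(u)<S_0$.
\end{Lem}

\begin{proof}
Let $h=u^2f'(u)-uf(u)=(p-2)u^p+(q-2)\e u^q$. Lemma \ref{hersch} gives $\Theta=\Theta_{\delta,a}:\R^N\to\mathbb S^N$ with $\int h\Theta=0$. This says that $I''_\e(u)[u,u\Theta_i]=0$ for each component $\Theta_i$. Since $I''_\e(u)[u,u]<0$ and the index is one, $I''_\e(u)[u\Theta_i,u\Theta_i]\ge0$. Sum over $i$, and use $|\Theta|=1$ and $\|u\|^2=\int uf(u)$. We get
\[
\int_\Omega h\le\int_\Omega|\nabla\Theta|^2u^2=(p-2)\int_\Omega U_{\delta,a}^{p-2}u^2<(p-2)\,S\Big(\int_\Omega u^p\Big)^{2/p},
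\]
by H\"older's inequality and $\int_\Omega U_{\delta,a}^p<S^{N/2}$. Set $X=S^{-N/2}\int u^p$ and $Y=\frac{q-2}{p-2}S^{-N/2}\e\int u^q$. Then
\[
X+Y<X^{2/p}\le\frac2pX+\frac{p-2}p,\qquad\text{so}\qquad X+\frac p{p-2}Y<1.
\]
Finally, $I_\e(u)=(\frac12-\frac1p)\int u^p+(\frac12-\frac1q)\e\int u^q=S_0\,(X+\frac pqY)$, and $q\ge p-2$.
\end{proof}

\begin{Lem}\label{alt}
Let $2<q<p$. Then $\e_*<\infty$, and $S_\e=S_0$ for $0\le\e\le\e_*$. Least energy solutions exist for $\e>\e_*$ and do not exist for $\e<\e_*$. If $u_k$ are least energy solutions with parameters $\e_k\searrow\e_*$, then along a subsequence one of the following holds:
\begin{enumerate}
\item[(a)] $u_k$ converges in $H^1_0(\Omega)$ to a least energy solution of $(P_{\e_*})$;
\item[(b)] $u_k\rightharpoonup0$, and $u_k=\beta_k(PU_{\delta_k,a_k}+w_k)$ as in Lemma \ref{decomp}.
\end{enumerate}
If $q\ge p-2$, then $(P_{\e_*})$ has no least energy solution, so \textup{(b)} holds.
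\end{Lem}

\begin{proof}
For fixed $u\ne0$, the function $\e\mapsto\max_tI_\e(tu)$ is continuous, strictly decreasing, and tends to $0$ at infinity. Hence $\{\e:S_\e<S_0\}=(\e_*,\infty)$ with $\e_*<\infty$. A least energy solution at $\e$ gives $S_{\e'}<S_\e$ for all $\e'>\e$, which forces $\e\ge\e_*$. Existence for $\e>\e_*$ is Lemma \ref{exist}.

We have
\[
S_0\ge S_{\e_k}=\Big(\frac12-\frac1q\Big)\|u_k\|^2+\Big(\frac1q-\frac1p\Big)\int_\Omega u_k^p,
\]
so we may assume $u_k\rightharpoonup u$. If $u\ne0$, it solves $(P_{\e_*})$, and $S_0=S_{\e_*}\le I_{\e_*}(u)\le\liminf S_{\e_k}\le S_0$ by lower semicontinuity. Equality forces $\|u_k\|\to\|u\|$, which is (a).

If $u=0$, then $\|u_k\|^2=\int u_k^p+o(1)=NS_{\e_k}+o(1)$, and this is bounded away from zero. The Sobolev inequality and $S_{\e_k}\le S_0$ show that the limit is $S^{N/2}$. So Lemma \ref{decomp} applies. The last assertion follows from Lemma \ref{index}, because $S_{\e_*}=S_0$.
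\end{proof}

\begin{Lem}\label{point}
In case \textup{(a)}, $u_k$ is bounded in $L^\infty(\Omega)$. In case \textup{(b)}, let $x_k$ be a maximum point and write $M_k=u_k(x_k)=\mu_k^{-n/2}$. Then $\mu_k/\delta_k\to1$, $|x_k-a_k|=o(\delta_k)$, and Theorem \ref{T2}(1) holds along the sequence.
\end{Lem}

\begin{proof}
In case (a) put $\delta_k=1$ and $a_k=0$. In both cases $v_k=\delta_k^{n/2}u_k(a_k+\delta_k\,\cdot)$ converges in $\mathcal D^{1,2}(\R^N)$. It satisfies $-\Delta v_k\le V_kv_k$ weakly in $\R^N$, where
\[
V_k=\delta_k^2\,(u_k^{p-2}+\e_ku_k^{q-2})(a_k+\delta_k\,\cdot).
\]
The potentials $V_k$ converge in $L^{N/2}(\R^N)$; in case (b) this uses $u_k^{q-2}\to0$ in $L^{N/2}(\Omega)$. By Lemma \ref{BK}, $v_k/U$ is bounded in $L^s(U^pdx)$ for every $s<\infty$. Next,
\[
\frac{V_k}{U^{p-2}}=\Big(\frac{v_k}U\Big)^{p-2}+\e_kZ_k\Big(\frac{v_k}U\Big)^{q-2},\qquad
Z_k=(1_\Omega U_{\delta_k,a_k}^{-d})(a_k+\delta_k\,\cdot).
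\]
Here $\int Z_k^{p/d}U^p=|\Omega|$, and $\frac pd>\frac p{p-2}=\frac N2$. So the second part of Lemma \ref{BK} gives $v_k\le CU$. This settles case (a).

In case (b) the rescaled domains exhaust $\R^N$, and elliptic estimates give $v_k\to U$ in $C^2_{loc}$. Since $v_k\le CU$, the maximum points of $v_k$ tend to $0$ and the maximum values tend to $1$. The remaining claims follow.
\end{proof}

\subsection{Asymptotic behavior of \texorpdfstring{$S_\e$}{the least energy}}

For $a\in\Omega$ and $\delta>0$ put $\tau=\delta/r_a$ and
\[
\Phi_\e(\delta,a)=\frac{K^2}2R(a)\delta^n-\frac\e q\int_\Omega(PU_{\delta,a})^q,\qquad
\mathcal E_\e(\delta,a)=\tau^{N-1}+\e^2\|U_{\delta,a}^{q-1}\|_{L^{p'}(\Omega)}^2.
\]

\begin{Prop}\label{energy}
Let $2<q<p$. For bounded $\e$ and small $\tau$,
\begin{equation}\label{up}
S_\e-S_0\le\Phi_\e(\delta,a)+C\mathcal E_\e(\delta,a).
\end{equation}
In case \textup{(b)} of Lemma \ref{alt}, for large $k$,
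\begin{equation}\label{low}
S_{\e_k}-S_0\ge\Phi_{\e_k}(\delta_k,a_k)-C\mathcal E_{\e_k}(\delta_k,a_k).
\end{equation}
\end{Prop}

\begin{proof}
Write $V=U_{\delta,a}$ and $\psi=V-PV$. The function $\psi$ is harmonic, and the maximum principle gives
\begin{equation}\label{psi}
0\le\psi\le V,\qquad \psi=K\delta^{n/2}H(a,\cdot)\,(1+O(\tau^2))\le C\delta^{n/2}r_a^{-n}.
\end{equation}
For the ball $D=B(a,r_a)$ we have
\[
\int_{\R^N\setminus D}V^p=O(\tau^N),\qquad \int_DV^{p-1}=K\delta^{n/2}(1+O(\tau^2)),\qquad \int_DV^{p-2}\le C\delta r_a^{N-3}.
\]
Using the mean value property in $D$ and $\psi\le V$ outside $D$, we obtain
\[
\int_\Omega V^{p-1}\psi=K^2R(a)\delta^n+O(\tau^N),\qquad\int_\Omega V^{p-2}\psi^2=O(\tau^{N-1}).
\]
Now $\|PV\|^2=\int_\Omega V^{p-1}(V-\psi)$ and $(PV)^p=V^p-pV^{p-1}\psi+O(V^{p-2}\psi^2)$. Therefore
\begin{equation}\label{IPV}
I_\e(PV)=S_0+\Phi_\e(\delta,a)+O(\tau^{N-1}).
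\end{equation}
Also $|I_\e'(PV)w|\le C\int V^{p-2}\psi|w|+\e\int V^{q-1}|w|$ for $w\in H^1_0(\Omega)$. By the Cauchy--Schwarz, H\"older and Sobolev inequalities,
\begin{equation}\label{dIPV}
\|I'_\e(PV)\|_{H^{-1}}^2\le C\mathcal E_\e(\delta,a).
\end{equation}

As $\tau\to0$, the function $t\mapsto I_\e(tPV)$ tends in $C^2_{loc}(0,\infty)$ to $S^{N/2}(t^2/2-t^p/p)$. Its unique critical point therefore tends to $1$, and it is uniformly concave near $1$. So its maximum is at most $I_\e(PV)+C\|I'_\e(PV)\|_{H^{-1}}^2$. This proves \eqref{up}.

In case (b), take $V=U_{\delta_k,a_k}$. By Lemma \ref{decomp} and $\|V^{q-2}\|_{L^{N/2}(\Omega)}\to0$, we have $I''_{\e_k}(PV)[w_k,w_k]\ge c\|w_k\|^2$. Since $I''_\e$ is uniformly continuous on bounded sets,
\[
S_{\e_k}=\max_{t>0}I_{\e_k}(tu_k)\ge I_{\e_k}(PV+w_k)\ge I_{\e_k}(PV)-\|I'_{\e_k}(PV)\|_{H^{-1}}\|w_k\|+\frac c4\|w_k\|^2.
\]
Now \eqref{low} follows from \eqref{IPV}, \eqref{dIPV} and Young's inequality.
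\end{proof}

By Lemma \ref{green} and H\"older's inequality,
\begin{equation}\label{err}
\mathcal E_\e(\delta,a)\le C\tau R(a)\delta^n+C\e^2\Big(\int_\Omega U_{\delta,a}^q\Big)^{2-\frac2q}
=o\Big(R(a)\delta^n+\e\int_\Omega U_{\delta,a}^q\Big)
\end{equation}
as $\tau\to0$, uniformly in $a\in\Omega$. If $nq>N$, then \eqref{psi} and dominated convergence give $\int_\Omega(PU_{\delta,a})^q=(L+o(1))\delta^\sigma$. Put $\vartheta=d/2$, so that $\sigma=n\vartheta$. We conclude that, when $nq>N$,
\begin{equation}\label{red}
\Phi_\e\pm C\mathcal E_\e=\frac{K^2}2\Big[(1+o(1))R(a)\delta^n-(1+o(1))\frac{\e\,\delta^{n\vartheta}}{\vartheta\,\alpha_{N,q}}\Big]\qquad\text{as }\tau\to0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
(1) Here $n=\vartheta=1$, $K=4\sqrt3\,\pi$, $L=3\sqrt3\,\pi^2$ and $\alpha_{3,4}=32/\sqrt3$. Suppose $\e>\alpha_{3,4}R_\Omega$. Then \eqref{up} and \eqref{red}, at a minimum point of $R$ and with small $\delta$, give $S_\e<S_0$. Thus $\e_*\le\alpha_{3,4}R_\Omega$.

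Conversely, let $\e_k\searrow\e_*$. Case (b) holds by Lemma \ref{alt}. Since $S_{\e_k}<S_0$, \eqref{low} and \eqref{red} give $\alpha_{3,4}\limsup R(a_k)\le\e_*$. Hence
\begin{equation}\label{Rmin}
\e_*=\alpha_{3,4}R_\Omega,\qquad R(a_k)\to R_\Omega.
\end{equation}
The statement on existence is contained in Lemma \ref{alt}.

(2) The integral $\int_\Omega U_{\delta,a}^q$ is $O(\delta^{q/2}|\log\delta|)$ for $2<q\le3$ and $O(\delta^{3-q/2})$ for $3<q<4$. In both cases it is $o(\delta)$. In case (b), \eqref{low} and \eqref{err} would then give $S_{\e_k}>S_0$, which is false. So (a) always holds. In particular $(P_{\e_*})$ has a least energy solution, and $\e_*>0$ by Lemma \ref{exist}. The uniform bound follows from Lemma \ref{point}.
\end{proof}

\subsection{Blow-up rate and location of the blow-up point}

\begin{proof}[Proof of Theorem \ref{T2}]
It is enough to prove each statement along a subsequence of an arbitrary sequence $\e_k\searrow\e_*$. We may thus assume that (b) holds. Part (1) is Lemma \ref{point}, which also gives $M_k^2\delta_k^n\to1$.

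\smallskip
\textbf{Step 1.} \emph{The case $q>p-2$.} Here $0<\vartheta<1$. Put $t_\e=(\e/(\alpha_{N,q}R_\Omega))^{1/(1-\vartheta)}$ and $\delta^n=t_\e\xi$. The right side of \eqref{red} becomes
\[
\frac{K^2}2R_\Omega t_\e\Big[(1+o(1))\frac{R(a)}{R_\Omega}\,\xi-(1+o(1))\frac{\xi^\vartheta}\vartheta\Big].
\]
Taking $\xi=1$ and $R(a)=R_\Omega$ in \eqref{up}, we get $S_\e-S_0\le\frac{K^2}2R_\Omega t_\e(1-\frac1\vartheta+o(1))$ as $\e\to0$. In particular $\e_*=0$. Comparison with \eqref{low} gives
\[
(1+o(1))\frac{R(a_k)}{R_\Omega}\,\xi_k-(1+o(1))\frac{\xi_k^\vartheta}\vartheta\le1-\frac1\vartheta+o(1).
\]
So $\xi_k$ stays in a compact subset of $(0,\infty)$. The function $\xi-\xi^\vartheta/\vartheta$ attains its minimum $1-1/\vartheta$ only at $\xi=1$. Hence $\xi_k\to1$ and $R(a_k)\to R_\Omega$, and the two energy bounds agree to leading order. This proves (4).

\smallskip
\textbf{Step 2.} \emph{The case $N=3$, $q=4$.} By \eqref{Rmin} we may keep $a$ in a compact subset of $\Omega$. Since $U^3\in L^{6/5}(\R^3)$, we then have $\mathcal E_\e=O(\delta^2)$. In the notation of Proposition \ref{energy}, $(PV)^4=V^4-4V^3\psi+O(V^2\psi^2)$, and
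\[
\int_{\R^3\setminus D}V^4+\int_\Omega V^2\psi^2=O(\delta^2),\qquad\int_DV^3=\delta^{3/2}\big(3K|\log\delta|+O(1)\big).
\]
By \eqref{psi} and the mean value property,
\[
\int_\Omega(PV)^4=L\delta-12K^2R(a)\delta^2|\log\delta|+O(\delta^2).
\]
Since $K^2=\alpha_{3,4}L/2$, this yields
\[
\frac4L(\Phi_\e\pm C\mathcal E_\e)=(\alpha_{3,4}R(a)-\e)\delta+6\e\,\alpha_{3,4}R(a)\,\delta^2|\log\delta|+O(\delta^2).
\]
Put $h_k=\e_k-\e_*$ and $\bar\delta_k=h_k/(12\e_*^2|\log h_k|)$. Use \eqref{up} with $\delta=\bar\delta_k$ at a minimum point of $R$, and use \eqref{low} with \eqref{Rmin}. We get
\[
-h_k\delta_k+(6\e_*^2+o(1))\,\delta_k^2|\log\delta_k|\le\frac4L(S_{\e_k}-S_0)\le-\Big(\frac12+o(1)\Big)h_k\bar\delta_k.
\]
It follows that $\bar\delta_k/3\le\delta_k\le h_k$ for large $k$, so $\log\delta_k/\log h_k\to1$. For $\xi_k=\delta_k/\bar\delta_k$ the inequality now reads $-\xi_k+(\frac12+o(1))\xi_k^2\le-\frac12+o(1)$. Therefore $\xi_k\to1$ and $S_0-S_{\e_k}=(\frac L8+o(1))h_k\bar\delta_k$. This proves (5).

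\smallskip
\textbf{Step 3.} \emph{Parts (2) and (3).} In both cases $R(a_k)\to R_\Omega$ and $|x_k-a_k|\to0$. So $R(x_k)\to R_\Omega$, and we may assume $x_k\to x_0\in\Omega$. The convergence of $|\nabla u_k|^2dx$ follows from (1).

In both cases we also have $\e_k\le C\mu_k^{n-\sigma}$. So (1) gives, for $0\le s\le\nu$,
\begin{equation}\label{tail}
M_k\e_ku_k^{q-1}(y)\le C\mu_k^{nq-N}(\mu_k+|y-x_k|)^{-n(q-1)}\le C\mu_k^s|y-x_k|^{-2-s}.
\end{equation}
Let $g_k=-\Delta(M_ku_k)=M_kf(u_k)$. From (1), and \eqref{tail} with $s=\nu/2$ and $s=\nu$, we obtain
\[
m_k:=\int_\Omega g_k\to K,\qquad\int_\Omega|y-x_k|\,g_k\,dy\le C\mu_k^\nu,
\]
and $g_k=O(\mu_k^\nu)$ outside any fixed neighborhood of $x_0$. Green's formula and $W^{2,s}$ estimates now give (3).

Let $\mathbf n$ be the outer normal. For $x\in\partial\Omega$ and $y\in\Omega$ we have
\[
|\partial_{\mathbf n}G(x,y)-\partial_{\mathbf n}G(x,x_k)|\le C|y-x_k|\,|x-y|^{1-N},
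\]
by smoothness when $y$ is near $x_0$, and by Lemma \ref{green} otherwise. Hence $M_k\partial_{\mathbf n}u_k=m_k\partial_{\mathbf n}G(\cdot,x_k)+O(\mu_k^\nu)$ on $\partial\Omega$. Multiplying the equation by $\nabla u_k$ gives $\int_{\partial\Omega}(\partial_{\mathbf n}u_k)^2\mathbf n=0$. By Lemma \ref{green}, $|\nabla R(x_k)|=O(\mu_k^\nu)$.
\end{proof}

\section{Uniqueness in a ball}\label{S3}

From now on $\Omega$ is the unit ball and $d\le2$. By \cite{GNN}, every solution is radial, with $u'<0$ on $(0,1]$. A dot denotes $r\frac{\mathrm d}{\mathrm dr}$. Wherever $u>0$, put
\[
y=-\frac{ru'}u,\qquad A=r^2u^{p-2},\qquad B=\e r^2u^{q-2}.
\]
The equation becomes
\begin{equation}\label{sys}
\dot y=y^2-ny+A+B,\qquad\dot A=(2-(p-2)y)A,\qquad\dot B=(2-(q-2)y)B.
\end{equation}
The Poho\v zaev identity, which can be checked by differentiation, is
\begin{equation}\label{poh}
r^N\Big(\frac{u'^2}2+F(u)\Big)+\frac n2r^{N-1}uu'
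=r^nu^2\Big(\frac{y^2-ny}2+\frac Ap+\frac Bq\Big)=\frac{\sigma\e}q\int_0^rt^{N-1}u^q\,\mathrm dt.
\end{equation}
The following proposition is proved in the next section.

\begin{Prop}\label{key}
Let $u$ solve \eqref{P} in the unit ball, with $d\le2$. Then the second radial Dirichlet eigenvalue of $-\Delta-f'(u)$ is not zero.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{T3}]
\textbf{Step 1.} \emph{All solutions lie on one curve.} For $\alpha>0$ let $v(r;\alpha)$ be the radial solution of $-\Delta v=|v|^{p-2}v+|v|^{q-2}v$ with $v(0;\alpha)=\alpha$. We claim that $v$ has a zero.

Suppose not, and use \eqref{sys} and \eqref{poh} for $v$, with $\e=1$. Then $y\le n$ everywhere, since otherwise $y$ would blow up at a finite $r$. As $v$ decreases, $-r^{N-1}v'\ge r^Nf(v)/N$, so $A\le Ny\le Nn$. Thus $r^nv^2=A^{n/2}$ is bounded. Now \eqref{poh} gives $\dot y\ge y^2-ny+\frac2pA+\frac2qB\ge c>0$ for $r\ge1$. This contradicts $y\le n$.

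The first zero $\rho(\alpha)$ is simple, so $\rho\in C^1(0,\infty)$. By scaling, the pairs $(\e,u)$ that solve \eqref{P} are exactly
\[
\e=\rho(\alpha)^\sigma,\qquad u_\alpha(r)=\rho(\alpha)^{n/2}v(\rho(\alpha)r;\alpha),\qquad\alpha\in(0,\infty).
\]

\textbf{Step 2.} \emph{Nondegeneracy and Morse index.} Let $\lambda_1(\alpha)<\lambda_2(\alpha)$ be the first two radial eigenvalues of $-\Delta-f'(u_\alpha)$. They are continuous in $\alpha$, and $\lambda_1<0$ because $I''_\e(u)[u,u]<0$. Some $u_\alpha$ is a least energy solution, and there $\lambda_2\ge0$. By Proposition \ref{key}, $\lambda_2(\alpha)>0$ for all $\alpha$.

On functions orthogonal to the radial ones, the lowest eigenvalue $\lambda$ belongs to spherical harmonics of degree one. Let $\eta>0$ be the radial factor of an eigenfunction. The function $-u'>0$ solves the same ordinary differential equation with $0$ in place of $\lambda$. Integration by parts gives
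\[
\lambda\int_0^1r^{N-1}\eta\,(-u')\,\mathrm dr=\eta'(1)u'(1)>0.
\]
So every solution is nondegenerate and has Morse index one.

\textbf{Step 3.} \emph{Conclusion.} If $\rho'(\alpha)=0$, then $\partial_\alpha v(\rho(\alpha);\alpha)=0$. After rescaling, $\partial_\alpha v$ would be a nontrivial element of the kernel, contrary to Step 2. Hence $\rho$ is strictly monotone, and \eqref{P} has at most one solution for each $\e$. If it has a solution $u$, then $S_\e\le I_\e(u)<S_0$ by Step 2 and Lemma \ref{index}, so $\e>\e_*$. Existence for $\e>\e_*$ is in Lemma \ref{alt}. For the unit ball of $\R^3$ we have $R(x)=\frac1{4\pi(1-|x|^2)}$, so Theorem \ref{T1} gives $\e_*=\frac8{\sqrt3\,\pi}$ when $q=4$.
\end{proof}

\section{Nondegeneracy in a ball}\label{S4}

We prove Proposition \ref{key} by contradiction. Let $\mathcal L=\Delta+f'(u)$, and suppose that a second radial eigenfunction $\phi$ satisfies $\mathcal L\phi=0$. By Sturm's theory we may assume that, for some $r_0\in(0,1)$,
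\[
\phi>0\ \text{on }[0,r_0),\qquad\phi<0\ \text{on }(r_0,1),\qquad\phi(1)=0<\phi'(1).
\]

\subsection{The case \texorpdfstring{$d\le1$}{d at most 1}}

Following \cite{ET}, let
\[
J=r^N\Big(\frac{u'^2}2+F(u)\Big)+Nr^{N-1}u'\,\frac{F(u)}{f(u)},\qquad\text{so that}\qquad
J'=Nr^{N-1}u'^2\Big[\Big(\frac Ff\Big)'(u)-\frac1p\Big].
\]
With $\theta=\e/(u^d+\e)$, the bracket equals $\frac d{pq}\theta\,(1-d(1-\theta))\ge0$. Hence $J\ge0$.

Put $\zeta=-\phi/u'$. Near $r=0$ we have $\zeta=O(r^{-1})$ and $\zeta'=O(r^{-2})$. Since $\mathcal Lu'=(N-1)u'/r^2$,
\[
(r^{N-1}u'^2\zeta')'=-(N-1)r^{N-3}u'^2\zeta,\qquad\text{that is,}\qquad
\zeta''=\Big(\frac{N-1}r+\frac{2f(u)}{u'}\Big)\zeta'-\frac{N-1}{r^2}\zeta.
\]
The first form shows that $\zeta'<0$ on $(0,r_0]$. As $\zeta(r_0)=\zeta(1)=0$, the derivative $\zeta'$ has a first zero $r_1\in(r_0,1)$, and $\zeta(r_1)<0$. The second form shows that
\[
\Xi:=r^{N-1}\zeta\Big(F(u)+\frac{u'^2}2\Big)+r^N\zeta'\Big(F(u)-\frac{u'^2}2\Big)\qquad\text{satisfies}\qquad\Xi'=\frac{2f(u)\zeta'}{u'}\,J.
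\]
Thus $\Xi'\ge0$ on $(0,r_1)$. But $\Xi(0+)=0$ and $\Xi(r_1)<0$, a contradiction.

\subsection{The case \texorpdfstring{$1<d\le2$}{d between 1 and 2}}

For $k\in\{p,q\}$ write
\[
\av h_k=\frac{\int_0^1h\,r^{N-1}u^k\,\mathrm dr}{\int_0^1r^{N-1}u^k\,\mathrm dr}.
\]
Integration by parts gives $\av y_k=N/k$. Since $u^{p-q}$ decreases, Chebyshev's integral inequality gives
\begin{equation}\label{cheb}
\frac{\av{h\omega}_q}{\av h_q}\ge\frac{\av{h\omega}_p}{\av h_p}\qquad\text{if $h>0$ and $\omega$ is nondecreasing on $(0,1)$.}
\end{equation}
We shall compare the two functions
\[
w=\frac\phi u,\qquad X(r)=\frac{\int_0^rt\,u^{p-2}\,\mathrm dt}{\int_0^1t\,u^{p-2}\,\mathrm dt}.
\]
Both are continuous on $[0,1]$, and $w(1)=\phi'(1)/u'(1)<0$. Let $j=-r^{N-1}u^2w'=r^{N-1}(\phi u'-u\phi')$.

\begin{Lem}\label{ids}
We have $j>0$ on $(0,1)$, $\av w_q=\frac2qw(1)$ and $\av w_p>0$.
\end{Lem}

\begin{proof}
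We have $j(0)=j(1)=0$ and
\begin{equation}\label{jp}
j'=r^{N-1}\big((p-2)u^p+(q-2)\e u^q\big)w.
\end{equation}
So $j$ first increases and then decreases, and it is positive on $(0,1)$. The function $z=ru'+\frac n2u$ satisfies $\mathcal Lz=-\sigma\e u^{q-1}$. Test this with $\phi$, and use \eqref{poh} at $r=1$:
\[
\sigma\e\int_0^1r^{N-1}u^qw\,\mathrm dr=w(1)u'(1)^2=\frac2q\,w(1)\,\sigma\e\int_0^1r^{N-1}u^q\,\mathrm dr.
\]
Thus $\av w_q=\frac2qw(1)<0$. Integrating \eqref{jp} over $(0,1)$ now gives $\av w_p>0$.
\end{proof}

We need some identities that involve only $u$. On $(0,1)$ put
\begin{gather*}
s=2y-n,\qquad Q=(p-2)A+(q-2)B,\qquad b=\frac{(q-2)B}Q,\\
\gamma=\frac N{r^Nu^q}\int_0^rt^{N-1}u^q\,\mathrm dt>1,\qquad\Gamma=1+\frac2q(\gamma-1)>1.
\end{gather*}
Since $\sigma/N=d/p$, identity \eqref{poh} and then \eqref{sys} give
\begin{equation}\label{G}
p(y^2-ny)+2A+(d+2)B=d\,\Gamma B,\qquad p\dot y=d\,\Gamma B+Q.
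\end{equation}
In particular $y$ is strictly increasing. So for fixed $t\in(0,1)$ the quotient $u(tr)/u(r)$ increases with $r$. Hence $\gamma=N\int_0^1t^{N-1}(u(tr)/u(r))^q\,\mathrm dt$ and $\Gamma$ are increasing. So is $B/A=\e u^{-d}$. From \eqref{sys} and $\dot\gamma=N+(qy-N)\gamma$ we also get
\begin{equation}\label{dots}
\dot b=d\,yb(1-b),\qquad\Big(\frac AQ\Big)^{\textstyle\cdot}=-d\,yb\,\frac AQ,\qquad(\Gamma B)^{\textstyle\cdot}=B\big(N-(q-2)y+s\Gamma\big).
\end{equation}

\begin{Lem}\label{concave}
$w$ is a concave function of $X$.
\end{Lem}

\begin{proof}
Let $j_0=r^Nu^p=r^nu^2A$. Then $-\mathrm dw/\mathrm dX$ is a positive constant times $j/j_0$. So we must show that $j/j_0$ is nondecreasing. We have
\[
\dot j=r^nu^2Qw,\qquad j_0\dot w=-Aj,\qquad (j_0)^{\textstyle\cdot}=-\frac p2sj_0.
\]
It therefore suffices to prove that
\[
W:=\frac{j_0^2}{r^nu^2Q}\Big(\frac j{j_0}\Big)^{\textstyle\cdot}=j_0w+\frac p2\,\frac{sA}Q\,j
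\]
is nonnegative. The quotient $A/Q$ is bounded. Near $r=1$ we have $s=O((1-r)^{-1})$, and $j=O((1-r)^{q+1})$ by \eqref{jp}. Hence $W(0+)=W(1-)=0$. By \eqref{dots} and \eqref{G},
\begin{equation}\label{W}
\dot W=\frac{jA}Q\Big(p\dot y-\frac p2\,d\,bys-Q\Big)=-d\,\frac{jA}Q\,E,\qquad E:=\frac p2\,bys-\Gamma B.
\end{equation}

We show that $E$ changes sign exactly once. By \eqref{dots},
\[
\dot E=\frac p2\big[d\,b(1-b)y^2s+b(s+2y)\dot y\big]-B\big(N-(q-2)y+s\Gamma\big).
\]
At a zero of $E$ we have $\frac p2bys=\Gamma B$. Using also $pb\dot y=(d\,b\Gamma+q-2)B$, we find there
\[
\frac{\dot E}B=\Gamma\Big(d\,y-s+\frac d2\,bs\Big)+(q-2)\Big(\frac s2+2y\Big)-N.
\]
At such a zero, \eqref{G} and the definition of $b$ give
\[
\frac d2\,bs=\frac{d\,\Gamma B}{py}=y-n+\frac{2A+(d+2)B}{py},\qquad\frac\Gamma{py}=\frac{(q-2)s}{2Q}.
\]
Consequently $\dot E=BT$ at every zero of $E$, where
\[
T:=(d-1)\Gamma y+\frac{q-2}2\,s\,\frac{2A+(d+2)B}{(p-2)A+(q-2)B}+(q-2)\Big(\frac s2+2y\Big)-N.
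\]
The quotient in the second term increases with $B/A$, because $(d+2)(p-2)>2(q-2)$. Since $d>1$, the function $T$ is strictly increasing on the interval $\{s>0\}$.

Now $E<0$ wherever $s\le0$, and in particular near $r=0$. Also $E$ is positive somewhere, by \eqref{W} and the boundary values of $W$. Let $r_2=\inf\{r:E(r)>0\}$. Then $E(r_2)=0$, $s(r_2)>0$ and $\dot E(r_2)\ge0$. So $T>0$ on $(r_2,1)$, and $\dot E>0$ at any zero of $E$ in this interval. Thus $E$ cannot return to zero once it is positive. It follows that $E\le0$ on $(0,r_2]$ and $E>0$ on $(r_2,1)$. By \eqref{W}, $W$ first increases and then decreases, so $W\ge0$.
\end{proof}

\begin{Lem}\label{moment}
We have $\av X_p\ge\frac qp\av X_q$ and $\av X_q\le\frac p{2q}$.
\end{Lem}

\begin{proof}
The derivative $\dot X$ is a constant multiple of $A$. By \eqref{G}, $p\dot y/A=p-2+(d\,\Gamma+q-2)B/A$ is increasing. So $y$ is a convex function of $X$, and it vanishes at $X=0$. Hence $X/y$ is nonincreasing. The first inequality is \eqref{cheb} with $h=y$ and $\omega=-X/y$.

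For the second, regard $g=u^{-2/n}$ and $X$ as functions of $t=r^2$. By \eqref{sys} and \eqref{G},
\[
4t^2g_{tt}=\ddot g-2\dot g=\frac gn\big(p(y^2-ny)+2A+2B\big)=\frac dn\,g\,(\Gamma-1)B>0.
\]
(This convexity is a form of the comparison with a bubble used in \cite{AP}.) Since $X_t=cg^{-2}$ for a constant $c>0$, we have
\[
(gX)_{tt}=g_{tt}X\ge0,\qquad (g(1-X))_{tt}=g_{tt}(1-X)\ge0.
\]
The convex function $gX$ vanishes at $t=0$, so $t/(gX)$ is nonincreasing. The convex function $g(1-X)$ lies between $0$ and $c(1-t)/g$. It thus tends to $0$ as $t\to1$, so it is nonincreasing too.

Up to constant factors, the measure $r^{N-1}u^q\,\mathrm dr$ equals
\[
t^{n/2}g^{2-nq/2}\,\mathrm dX=\Big[\Big(\frac t{gX}\Big)^{\frac n2}\big(g(1-X)\big)^{\frac{n(d-1)}2}\Big]\,X^{\frac N2-1}(1-X)^{\frac{nq-N}2-1}\,\mathrm dX.
\]
Here we used $2-\frac{nq}2=\frac{n(d-2)}2$ and $\frac{nq-N}2-1=-\frac{n(d-1)}2$. The bracket is nonincreasing because $d>1$. By Chebyshev's inequality, $\av X_q$ is at most the mean of the Beta distribution with parameters $\frac N2$ and $\frac{nq-N}2>0$. That mean is $\frac N{nq}=\frac p{2q}$.
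\end{proof}

\begin{proof}[End of the proof of Proposition \ref{key}]
By Lemma \ref{concave}, $\omega=(w-w(1))/(1-X)$ is nondecreasing. Apply \eqref{cheb} with $h=1-X$, and use Lemma \ref{ids}:
\[
\frac{(1-\frac2q)|w(1)|}{1-\av X_q}\ge\frac{\av w_p+|w(1)|}{1-\av X_p}>\frac{|w(1)|}{1-\av X_p}.
\]
By the first inequality of Lemma \ref{moment}, $1-\av X_q<(1-\frac2q)(1-\frac qp\av X_q)$. Rearranging, and using the second inequality, we get
\[
\frac2q<\frac{d+2}p\,\av X_q\le\frac{d+2}{2q}.
\]
So $d>2$, contrary to our assumption.
\end{proof}

\section{Appendix}

\subsection{Existence, Green function and Robin function}

\begin{Lem}[\cite{BN}]\label{exist}
We have $0<S_\e\le S_0$. If $S_\e<S_0$, then \eqref{P} has a least energy solution. For $\e=0$ there is none.
\end{Lem}

The two bounds in the next lemma are classical, and the identity is from \cite{BP}. See also the appendix of \cite{GM}.

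\begin{Lem}\label{green}
For $a,x,y\in\Omega$ we have $C^{-1}r_a^{-n}\le R(a)\le Cr_a^{-n}$, $|\nabla_xG(x,y)|\le C|x-y|^{1-N}$, and
\[
\int_{\partial\Omega}\big(\partial_{\mathbf n}G(\cdot,a)\big)^2\,\mathbf n=\nabla R(a).
\]
\end{Lem}

\subsection{Projection of bubbles}

Let $E_{\delta,a}$ be the orthogonal complement in $H^1_0(\Omega)$ of $PU_{\delta,a}$, $\partial_\delta PU_{\delta,a}$ and $\partial_{a_i}PU_{\delta,a}$, $1\le i\le N$. The next lemma combines concentration-compactness \cite{Li} with \cite[Proposition 7]{BC} and \cite[Proposition 2 and Appendix D]{Rey90}.

\begin{Lem}\label{decomp}
Let $0\le u_k\in H^1_0(\Omega)$, and suppose that $\|u_k\|^2$ and $\int u_k^p$ both tend to $S^{N/2}$. Then, along a subsequence, $u_k=\beta_k(PU_{\delta_k,a_k}+w_k)$ with
\[
\beta_k\to1,\qquad a_k\in\Omega,\qquad\delta_k/r_{a_k}\to0,\qquad w_k\in E_{\delta_k,a_k},\qquad\|w_k\|\to0.
\]
Moreover, $\|w\|^2-(p-1)\int U_{\delta,a}^{p-2}w^2\ge\frac4{N+4}\|w\|^2$ for all $w\in E_{\delta,a}$.
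\end{Lem}

\subsection{Two facts on the sphere}

Let $\Theta_{\delta,a}(x)\in\mathbb S^N$ be the inverse stereographic image of $(x-a)/(\sqrt{Nn}\,\delta)$. A computation gives $|\nabla\Theta_{\delta,a}|^2=(p-2)U_{\delta,a}^{p-2}$. Every conformal diffeomorphism of $\R^N\cup\{\infty\}$ onto $\mathbb S^N$ has this form, up to an orthogonal map. So the center of mass lemma reads as follows.

\begin{Lem}[\cite{He,LY}]\label{hersch}
If $0\le h\in L^1(\R^N)$, there are $\delta>0$ and $a\in\R^N$ with $\int h\,\Theta_{\delta,a}=0$.
\end{Lem}

The last lemma consists of the Brezis--Kato estimate \cite{BK} and Moser's bound for subsolutions \cite[Chapter 8]{GT} on $\mathbb S^N$, written in stereographic coordinates. In these coordinates the volume element is a multiple of $U^pdx$.

\begin{Lem}\label{BK}
Let $v_k\ge0$ be bounded in $\mathcal D^{1,2}(\R^N)$ and satisfy $-\Delta v_k\le V_kv_k$ weakly, where $V_k\ge0$ converges in $L^{N/2}(\R^N)$. Then $v_k/U$ is bounded in $L^s(U^pdx)$ for every $s<\infty$. If in addition $V_k/U^{p-2}$ is bounded in $L^s(U^pdx)$ for some $s>N/2$, then $v_k\le CU$.
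\end{Lem}

\begin{thebibliography}{99}
\bibitem{AP} F.~V. Atkinson and L.~A. Peletier, Emden--Fowler equations involving critical exponents, \emph{Nonlinear Anal.} 10 (1986), 755--776.
\bibitem{BC} A. Bahri and J.-M. Coron, On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain, \emph{Comm. Pure Appl. Math.} 41 (1988), 253--294.
\bibitem{BK} H. Brezis and T. Kato, Remarks on the Schr\"odinger operator with singular complex potentials, \emph{J. Math. Pures Appl.} 58 (1979), 137--151.
\bibitem{BN} H. Brezis and L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, \emph{Comm. Pure Appl. Math.} 36 (1983), 437--477.
\bibitem{BP} H. Brezis and L.~A. Peletier, Asymptotics for elliptic equations involving critical growth, in \emph{Partial Differential Equations and the Calculus of Variations I}, Birkh\"auser, 1989, 149--192.
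\bibitem{CZ} Z. Chen and W. Zou, On the Brezis--Nirenberg problem in a ball, \emph{Differential Integral Equations} 25 (2012), 527--542.
\bibitem{Dr} O. Druet, Elliptic equations with critical Sobolev exponents in dimension 3, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 19 (2002), 125--142.
\bibitem{ET} L. Erbe and M. Tang, Uniqueness theorems for positive radial solutions of quasilinear elliptic equations in a ball, \emph{J. Differential Equations} 138 (1997), 351--379.
\bibitem{FKK} R.~L. Frank, T. K\"onig and H. Kova\v r\'ik, Energy asymptotics in the Brezis--Nirenberg problem: the higher-dimensional case, \emph{Math. Eng.} 2 (2020), 119--140.
\bibitem{GM} J. Gao and S. Ma, Asymptotic behavior for the Brezis--Nirenberg problem. The subcritical perturbation case, arXiv:2502.16505.
\bibitem{GM2} J. Gao and S. Ma, Asymptotic behavior of multi-peak solutions to the Brezis--Nirenberg problem. The sub-critical perturbation case, arXiv:2502.16511.
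\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, Symmetry and related properties via the maximum principle, \emph{Comm. Math. Phys.} 68 (1979), 209--243.
\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{Han} Z.-C. Han, Asymptotic approach to singular solutions for nonlinear elliptic equations involving critical Sobolev exponent, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 8 (1991), 159--174.
\bibitem{He} J. Hersch, Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes, \emph{C. R. Acad. Sci. Paris S\'er. A} 270 (1970), 1645--1648.
\bibitem{KL} M.~K. Kwong and Y. Li, Uniqueness of radial solutions of semilinear elliptic equations, \emph{Trans. Amer. Math. Soc.} 333 (1992), 339--363.
\bibitem{LY} P. Li and S.-T. Yau, A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces, \emph{Invent. Math.} 69 (1982), 269--291.
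\bibitem{Li} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, part 1, \emph{Rev. Mat. Iberoamericana} 1 (1985), 145--201.
\bibitem{MP} R. Molle and A. Pistoia, Concentration phenomena in elliptic problems with critical and supercritical growth, \emph{Adv. Differential Equations} 8 (2003), 547--570.
\bibitem{Rey89} O. Rey, Proof of two conjectures of H. Brezis and L.~A. Peletier, \emph{Manuscripta Math.} 65 (1989), 19--37.
\bibitem{Rey90} O. Rey, The role of the Green's function in a nonlinear elliptic equation involving the critical Sobolev exponent, \emph{J. Funct. Anal.} 89 (1990), 1--52.
\bibitem{Tak} F. Takahashi, On the location of blow up points of least energy solutions to the Brezis--Nirenberg equation, \emph{Funkcial. Ekvac.} 47 (2004), 145--166.
\bibitem{YZ} M. Yang and S. Zhao, Spectral analysis of multi-bubble solutions to the Brezis--Nirenberg problem, arXiv:2610.27752.
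\end{thebibliography}
\end{document}
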